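# Steady inverse cascade with a damped condensate in NLS wave turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isotropic wave kinetic equation of the 3D Nonlinear Schrödinger equation, coupled to a condensate that is damped at a rate $\mathcal D_c$. We prove that a steady state with a nonincreasing spectrum exists for every particle flux $Q$ and every $\mathcal D_c>0$, and we determine the asymptotic shape of all such states. Well below $k_c\approx1.27\,Q\,\mathcal D_c^{-3/2}$ the spectrum is Rayleigh-Jeans, with a temperature $T=(3\mathcal D_c/2\pi^5)^{1/2}$ that does not depend on the forcing. Well above $k_c$ it is the Kolmogorov-Zakharov spectrum, with its usual constant. We also prove that the Kolmogorov-Zakharov spectrum is nonlinearly unstable at wavenumbers well below $k_c$, however strong the damping.

## 1 Introduction

Weak turbulence in the 3D Nonlinear Schrödinger (NLS) equation is described by a four-wave kinetic equation (WKE). This equation has Rayleigh-Jeans (RJ) equilibria, such as $n_k=Tk^{-2}$. It also has a Kolmogorov-Zakharov (KZ) solution $n_k\propto k^{-7/3}$, which carries particles towards $k=0$ [1, 2].

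If the particles reaching $k=0$ are simply removed, the isotropic KZ solution is well understood. Its linear theory is developed in [3, 4, 5]. Collot, Dietert and Germain [6] proved nonlinear stability for the stationary problem, and Wang [7] recently did so for the time-dependent problem.

If these particles form a condensate, they act back on the spectrum through three-wave collisions [8]. Simulations and formal arguments indicate that the singularity at the origin then drops from $k^{-7/3}$ to $k^{-2}$ [8, 9, 10]. Spohn [10] showed that if $k^2n_k$ has a limit at $k=0$, its square determines the particle flux into the condensate. Weak solutions with a condensate are studied in [11], and the three-wave part alone in [12].

Costa, Krstulovic and Nazarenko [5] added a damping of the condensate. Their simulations show the cascade giving way to a new steady state, which they fitted by

$$n_k=Tk^{-2}\big[1+(k/k_c)^{-1/3}\big],\tag{1}$$

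with $T$ and $k_c$ obtained by regression. To our knowledge, neither the existence nor the shape of such a state has been established.

Here we construct the steady state for all values of the flux and the damping, and we compute $T$ and $k_c$. In an inertial range, the two power laws turn out to come in the order opposite to (1). We then show that $k_c$ is, up to a constant factor, the wavenumber below which the KZ spectrum is unstable. The proofs are analytical and use no small parameter.

## 2 Theoretical background and results

### 2.1 The model

Let $\omega=k^2$, and write $f_\omega=f(\omega)=n_k$ for the bulk spectrum. With a forcing $F\ge0$, the equations of [5] without bulk damping are

$$\partial_tn_k=S_4+n_cS_3+F,\qquad \partial_tn_c=-n_c(Q_3+\mathcal D_c),\qquad Q_3=\int S_3\,d\mathbf k.\tag{2}$$

The four-wave term is

$$S_4=\frac{4\pi^3}{k}\iint\min(k,k_1,k_2,k_3)\big[n_2n_3(n_k+n_1)-n_kn_1(n_2+n_3)\big]\,d\omega_2\,d\omega_3,$$

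where $\omega_1=\omega_2+\omega_3-\omega>0$. The prefactor is that of [2], which is the one consistent with the $S_3$ and the KZ constant used in [5].

For $0\le w<x$ and $z=x-w$, set

$$I_w=\int_0^{z/2}f_{w+t}f_{x-t}\,dt,\qquad A_w=\int_0^\infty f_{w+t}f_{x+t}\,dt,\qquad B_w=\int_w^xf,$$

$$Z_w=I_w+A_w-2f_xB_w,\qquad J=\iint_{x<a<b}f_af_bf_{a+b-x}\,da\,db.$$

At $x=k^2$, the collision integrals read $kS_3=4\pi^2Z_0$ and $kS_4=8\pi^3H$, with

$$H=\sqrt x\,J+\int_0^x\sqrt w\,h_w\,dw,\qquad h_w=f_wZ_w+f_x(I_w-A_w).\tag{3}$$

To obtain (3), write each resonant quartet as $(w,\,w+s,\,w+t,\,w+s+t)$ and let $x$ take each position in turn. For $x=w$, the terms containing $f_x$ cancel and $\sqrt xJ$ remains. The last position gives $(f_w+f_x)I_w-f_wf_xB_w$. The two middle positions give $(f_w-f_x)A_w-f_wf_xB_w$.

If $f$ is singular at the origin, we group the terms of $Z_0$ as

$$Z_0=\int_0^{x/2}f_t\,D_tf(x)\,dt+\int_{x/2}^\infty f_tf_{x+t}\,dt-2f_x\int_{x/2}^xf,\tag{4}$$

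where $D_tf(x)=f_{x+t}+f_{x-t}-2f_x$. For monotone $f$, the local $L^1$ norm of $D_tf$ is $O(t)$. Hence (4) converges in $L^1_{\rm loc}$ for all the spectra considered below.

### 2.2 Flux formulation

For $R>0$, define

$$K_w(R)=\iint_{w<a<b}f_af_b\,(a-w-|b-R|)_+\,da\,db,$$

$$Y_w(R)=\iint_{0<s<t}f_{w+s}f_{w+t}f_{w+s+t}\,\min(R-w,\ s,\ w+s+t-R)_+\,ds\,dt,$$

$$\mathcal K_3=K_0,\qquad \mathcal K_4=\int_0^R\sqrt w\,(f_wK_w+Y_w)\,dw,\qquad \mathcal K=\mathcal K_4+\mu\mathcal K_3,\qquad \mu=\frac{n_c}{2\pi}.$$

This is the weak formulation of [11, 12], tested against $(R-\omega)_+$. As in those works, the nonnegativity of the kernels is essential.

The kernels are piecewise linear in $R$. Differentiating them twice gives

$$K_w''=Z_w\quad(R>w),\qquad \mathcal K_4''=H.\tag{5}$$

A *source* of strength $Q$ consists of a forcing with $\int F\,d\mathbf k\le Q$, the remaining particles being injected at $k=\infty$. The case $F=0$ is the usual inertial-range problem. We encode the source by a measure on $(0,\infty]$:

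$$\sigma=\frac{\sqrt\omega\,F}{8\pi^3}\,d\omega+q_\infty\delta_\infty,\qquad\text{of total mass }q=\frac{Q}{16\pi^4}.$$

A *steady state* is a pair $(n_c,f)$, with $f\geq0$, such that

$$n_c=\frac{Q}{\mathcal D_c},\qquad \mathcal K(R)=\Pi(R):=\int\min(\omega,R)\,\sigma(d\omega)\quad\text{for all }R>0.\tag{6}$$

It is called *monotone* if $f$ is nonincreasing. We check in Section 3 that monotone steady states solve (2).

For $F=0$, a *weak solution* of (2) is a nonnegative pair $(n_c(t),f(t))$ that satisfies, for every $R>0$ and in time-integrated form,

$$\partial_tU(R)=8\pi^3\mathcal K(R)-\mathcal D_c\,\mu R,\qquad U(R)=\mu R+\int_0^R(R-\omega)\sqrt\omega f\,d\omega.\tag{7}$$

As in [11], any four-wave flux that reaches $k=0$ is added to the condensate.

### 2.3 Main results

Let $j=\mathcal K_4[\omega^{-7/6}](1)$. The KZ constant is $C_{\rm KZ}=(16\pi^4j)^{-1/3}\approx7.577\times10^{-2}$ [2]. Set

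$$n_k^{\rm KZ}=C_{\rm KZ}Q^{1/3}k^{-7/3},\qquad n_k^{\rm RJ}=Tk^{-2},\qquad T=\sqrt{\frac{3\mathcal D_c}{2\pi^5}},\qquad \bar n_k=\min(n_k^{\rm RJ},n_k^{\rm KZ}).$$

The two power laws cross at

$$k_c=C_{\rm KZ}^3\,Q/T^3\approx1.27\,Q\,\mathcal D_c^{-3/2}.$$

We call $k$ *$\delta$-inertial* if at most a fraction $\delta$ of $Q$ is injected at wavenumbers below $k/\delta$. Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line.

**Theorem 1 (steady state).** *Let $Q>0$ and $\mathcal D_c>0$.*

*(a) If $F$ is nonincreasing, and in particular if $F=0$, a monotone steady state exists.*

*(b) For any source, every monotone steady state satisfies $n_k\le C\bar n_k$ for all $k$. It satisfies $n_k\ge c\,\bar n_k$ for all $\delta_0$-inertial $k$, where $\delta_0>0$ is an absolute constant.*

*(c) For each $\varepsilon>0$ there is $\delta>0$, depending only on $\varepsilon$, such that every monotone steady state satisfies, at every $\delta$-inertial $k$,*

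$$\Big|\frac{n_k}{n_k^{\rm RJ}}-1\Big|\le\varepsilon\quad\text{if }k\le\delta k_c,\qquad \Big|\frac{n_k}{n_k^{\rm KZ}}-1\Big|\le\varepsilon\quad\text{if }k\ge k_c/\delta.$$

In particular, $k^2n_k\to T$ as $k\to0$, whatever the source. For $F=0$ the steady state connects the RJ spectrum at $k=0$ to the KZ spectrum at $k=\infty$.

**Theorem 2 (instability).** *Let $F=0$, $Q>0$, $\mathcal D_c\ge0$ and $0<k_1\le c\,k_c$, with $k_c=\infty$ if $\mathcal D_c=0$. Consider a weak solution whose initial particle number in $\{k\le k_1\}$, condensate included, is at most twice that of $n^{\rm KZ}$. If*

$$\tfrac12n_k^{\rm KZ}\le n_k(t)\le2n_k^{\rm KZ}\qquad\text{for all }k\ge k_1,\ \ 0\le t\le\tau,$$

*then $\tau\le C\,Q^{-2/3}k_1^{2/3}$.*

Theorem 2 requires neither monotonicity nor an initial condensate. Its range of $k_1$ is optimal up to the constant: for $k_1\ge Ck_c$, the state of Theorem 1 satisfies the hypotheses with $\tau=\infty$.

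## 3 Analytical methods

Under the rescaling $\tilde f(\omega)=\kappa f(\lambda\omega)$ we have

$$\mathcal K_3[\tilde f](R)=\kappa^2\lambda^{-3}\mathcal K_3[f](\lambda R),\qquad \mathcal K_4[\tilde f](R)=\kappa^3\lambda^{-9/2}\mathcal K_4[f](\lambda R).\tag{8}$$

**Lemma 1.** *If $0\le f\le\omega^{-p}$ with $p\in\{1,7/6\}$, then*

$$\mathcal K_3+R|\mathcal K_3'|\le CR^{3-2p},\qquad \mathcal K_4+R|\mathcal K_4'|\le CR^{9/2-3p}.$$

*Proof.* By (8) we may take $R=1$. The kernels and their $R$-derivatives are then bounded by $1$, so it suffices to integrate over their supports.

The support of $K_w$ lies in $\{|b-1|<a<b\}$. There the $b$-integral of $f_b$ is $O(a)$ for small $a$ and $O(a^{-p})$ for large $a$, so the double integral is bounded uniformly in $w$.

The support of $Y_w$ lies in $\{w+t>1/2\}$. The integral of $(w+s)^{-p}(w+t)^{-2p}$ over this set is $O(w^{-1/6})$. The remaining $w$-integrals converge. ∎

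The substitution $a=t/\rho$, $b=1/\rho$ gives

$$\mathcal K_3[\omega^{-p}](1)=\int_0^1t^{-p}\int\rho^{2p-4}\,(t-|1-\rho|)_+\,d\rho\,dt.\tag{9}$$

For $p=1$ this equals $-\int_0^1t^{-1}\ln(1-t^2)\,dt=\pi^2/12$, which is Spohn's constant [10] in our normalization. Therefore

$$\mathcal K_3[\omega^{-1}]=\frac{\pi^2}{12}R,\qquad \mathcal K_4[\omega^{-7/6}]=jR.$$

The spectra $n^{\rm RJ}$ and $n^{\rm KZ}$ are thus the power laws that solve $\mu\mathcal K_3=qR$ and $\mathcal K_4=qR$, respectively.

**Lemma 2.** *Let $f\ge0$ be nonincreasing, and suppose $\alpha\mathcal K_4+\beta\mathcal K_3\le R$ for all $R$, with $\alpha,\beta\ge0$. Then*

$$f\le C\min(\beta^{-1/2}\omega^{-1},\ \alpha^{-1/3}\omega^{-7/6}).$$

*Proof.* Keep only the region $w<R/4$, $R/2<a<3R/4$, $7R/8<b<R$. There the kernel of $K_w$ is at least $R/8$. This gives $\mathcal K_3\ge cR^3f_R^2$ and $\mathcal K_4\ge cR^{9/2}f_R^3$. ∎

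**Lemma 3.** *Let $f^{(i)}$ satisfy the hypotheses of Lemma 2, with $(\alpha_i,\beta_i)\to(\alpha,\beta)\ne(0,0)$. Suppose that $\alpha_i\mathcal K_4[f^{(i)}]+\beta_i\mathcal K_3[f^{(i)}]\to\Pi$ pointwise. Then a subsequence converges pointwise to a nonincreasing $f$ with $\alpha\mathcal K_4[f]+\beta\mathcal K_3[f]=\Pi$. If $\Pi(R)>0$ for all $R$, then $f>0$ everywhere.*

*Proof.* By Lemma 2, the sequence is eventually dominated by a fixed multiple of $\omega^{-1}$ or of $\omega^{-7/6}$. Helly's theorem, Lemma 1 and dominated convergence give the first claim. If $f(\omega_0)=0$, then $\mathcal K_3$ and $\mathcal K_4$ vanish for $R\ge2\omega_0$, which gives the second. ∎

We can now check that a monotone steady state solves (2). Since $\Pi\le qR$, Lemma 2 bounds $f$ by multiples of both power laws. By (5), differentiating (6) twice gives the bulk equation almost everywhere. By Lemma 1, $\mathcal K_4'(0^+)=0$ and $\mathcal K_3'(\infty)=0$. Hence, as an improper integral,

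$$Q_3=8\pi^3\int_0^\infty Z_0\,dx=-8\pi^3\mathcal K_3'(0^+)=-\frac{8\pi^3q}{\mu}=-\mathcal D_c,$$

which is the condensate equation.

## 4 Constant-flux solutions in the two limiting regimes

Far below and far above $k_c$, only one of the two collision terms survives. The following proposition identifies the limits.

**Proposition 4.** *Let $f\ge0$ be nonincreasing.*

*(i) If $\mathcal K_3[f]=\frac{\pi^2}{12}R$ for all $R$, then $f=\omega^{-1}$.*

*(ii) If $\mathcal K_4[f]=jR$ for all $R$, then $f=\omega^{-7/6}$.*

Both cases rest on a minimum principle. Let $e=\omega^{-p}$, with $p=1$ in case (i) and $p=7/6$ in case (ii). Put $m=\inf f/e$, and choose $\lambda_i$ with $\lambda_i^pf(\lambda_i)\to m$.

The functions $\lambda_i^pf(\lambda_i\omega)$ solve the same equation as $f$. By Lemma 3, a subsequence converges to a positive solution $f_*$ with $f_*\ge me$, and with $f_*\le m$ on $(1,\infty)$. In particular $m>0$.

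The function $g=f_*/m$ is nonincreasing, and its flux ($\mathcal K_3$ or $\mathcal K_4$) is linear in $R$. It satisfies

$$g=e+u,\qquad 0\le u\le Ce,\qquad g(1^+)=1.$$

We show below that $u=0$ almost everywhere. Comparing fluxes then gives $m=1$, so $f\ge e$. Since $f$ and $e$ have the same flux and the kernels are nonnegative, $f=e$ almost everywhere. By monotonicity, $f=e$ everywhere.

### 4.1 The three-wave regime

Here $Z_0[g]=Z_0[e]=0$ almost everywhere. For small $\eta>0$ and $x\in(1,1+\eta)$ we have $u_x\le1-1/x\le\eta$. Subtracting the two expressions (4) gives

$$0=\int_0^{x/2}(g_tD_tu+u_tD_te)\,dt+\int_{x/2}^\infty(g_tg_{x+t}-e_te_{x+t})\,dt-2e_x\int_{x/2}^xu-2u_x\int_{x/2}^xg.$$

In the first integral, use $g_tD_tu\ge e_tu_{x-t}-2\eta g_t$ for $t>\eta^2$, and substitute $t\to x-t$ in the term $e_tu_{x-t}$. The integrand of the second integral is at least $u_te_{x+t}$. Collecting the coefficients of $u_t$, we find

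$$\int_0^{x-\eta^2}u_t\,D_te(x)\,dt+\int_x^\infty u_te_{x+t}\,dt\ \le\ C\eta\ln\frac1\eta+\int_0^{\eta^2}g_t\,|D_tu(x)|\,dt.$$

Now average over $x\in(1,1+\eta)$. Since $u$ has locally bounded variation and $g_t\le C/t$, the last term contributes $O(\eta)$. On the left, $D_te(x)\ge2t^2/x^3$. Letting $\eta\to0$ gives $u=0$, which proves (i).

### 4.2 The four-wave regime

In this case $H$ alone does not obey a minimum principle, because extra particles at low frequency make it decrease. We therefore combine it with the flux at two different frequencies.

By (3), $H[g](x)=\Gamma(x)-g_x\Lambda(x)$, where $\Gamma$ and $\Lambda$ are integrals that are continuous in $x$ by dominated convergence. Set $g_1=1$ and let $x\downarrow1$ in the equation $H[g]=0$, which holds almost everywhere. This gives $H[g](1)=0$.

Let $\Delta$ denote the value of a functional at $g$ minus its value at $e$. It is evaluated at $x=R=1$ unless stated otherwise. Since both fluxes are linear in $R$, there is $E\ge0$ such that

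$$\Delta H=0,\qquad \Delta\mathcal K_4'=E,\qquad \Delta\mathcal K_4(r)=Er\quad\text{for all }r>0.\tag{10}$$

By scaling, $K_w[e](R)=R^{2/3}\vartheta(w/R)$ for some function $\vartheta$. This function is nonnegative, nonincreasing and convex, because the kernel has these properties in $w$. It is smooth on $(0,1)$. We write $\vartheta_0=\vartheta(0)$.

**Step 1: the terms $h_w$ and $K_w'$.** Fix $w\in(0,1)$ and put $z=1-w$. Since $g_1=e_1=1$,

$$\Delta h_w=u_wZ_w[e]+(g_w+1)\Delta I_w+(g_w-1)\Delta A_w-2g_w\Delta B_w,$$

where $\Delta B_w=\int_0^zu_{w+t}\,dt$ and

$$\Delta I_w\ge\int_0^zu_{w+t}e_{1-t}\,dt,\qquad \Delta A_w=\int_0^\infty u_{w+t}e_{1+t}\,dt+\int_1^\infty u_yg_{y-z}\,dy.$$

The kernel of $K_w'$ equals $+1$ on $\{b>1,\ b-z<a<b\}$ and $-1$ on $\{1+w-a<b<1,\ a<b\}$. On the first set, write $\Delta(g_ag_b)=g_au_b+u_ae_b$ and use $g_a\le g_{b-z}$. On the second, use $\Delta(g_ag_b)\ge e_au_b+u_ae_b$. This gives

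$$\Delta K_w'\le z\int_1^\infty u_y(g_{y-z}+e_y)\,dy-\int_0^zu_{w+t}\int_0^t(e_{1-s}-e_{1+s})\,ds\,dt.$$

We now collect the coefficients of $u$ in $\Delta h_w-\frac23\Delta(g_wK_w')$, using $\Delta(g_wK_w')=u_wK_w'[e]+g_w\Delta K_w'$.

For $y>1$, note that $1/g_w\le w$, so $g_w-1\ge zg_w$. The coefficient of $u_y$ is therefore at least

$$zg_w\big(e_{y+z}+\tfrac13g_{y-z}-\tfrac23e_y\big)\ge\tfrac13zg_w\,D_ze(y)\ge0.$$

For $0<t<z$, Taylor expansion gives $D_te(1)\ge\frac{91}{36}t^2$ and $e_{1-s}-e_{1+s}\ge\frac73s$. The coefficient of $u_{w+t}$ is therefore at least

$$g_wD_te(1)+(e_{1-t}-e_{1+t})+\tfrac79g_wt^2\ge\tfrac{119}{36}e_wt^2.$$

For the coefficient of $u_w$, use (5), $\vartheta''\ge0$ and the tangent inequality $w\vartheta'(w)\ge\vartheta(w)-\vartheta_0$:

$$Z_w[e]-\tfrac23K_w'[e]=w^2\vartheta''+\tfrac43w\vartheta'-\tfrac23\vartheta\ge-\tfrac23\big(2\vartheta_0-\vartheta(w)\big).$$

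**Step 2: the terms $J$ and $Y_w'$.** The kernel of $Y_w'$ equals $+1$ where $s>z$, and it is nonpositive elsewhere. Hence

$$\Delta Y_w'\le\iint_{1<a<b}\big[(g_ag_b-e_ae_b)\,g_{a+b-w}+e_ae_b\,u_{a+b-w}\big]\,da\,db.$$

For $w=1$ the right-hand side equals $\Delta J$. In the first term, use $g_{a+b-w}\le g_{a+b-1}$. In the second, substitute $b'=b+z$ and use $e_b\le2^{7/6}e_{b'}$. We obtain $\Delta Y_w'\le2^{7/6}\Delta J$. Since $2^{7/6}<9/4$,

$$\tfrac23\int_0^1\sqrt w\,\Delta Y_w'\,dw\le\Delta J.$$

Insert Steps 1 and 2 into the identity $\Delta H-\frac23\Delta\mathcal K_4'=-\frac23E$. Using $\int_0^yw^{-2/3}(y-w)^2\,dw=\frac{27}{14}y^{7/3}$, we arrive at

$$E\le\int_0^1\sqrt y\,u_y\,\Theta(y)\,dy,\qquad \Theta(y)=2\vartheta_0-\vartheta(y)-\tfrac{153}{16}y^{11/6}.\tag{11}$$

**Step 3: the flux at a lower frequency.** Extend the kernel of $K_w(R)$ symmetrically in $(a,b)$, and fix one argument $y>w$. As a function of the other argument, the kernel is a tent of half-width $\min(y,R)-w$, centred at $\max(y,R)$. Since $e$ is convex, the integral of this tent against $e$ is at least

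$$\big(\min(y,R)-w\big)^2\,e_{\max(y,R)}.\tag{12}$$

In $\Delta\mathcal K_4(r)$, keep only the terms of $g_wK_w$ that are linear in $u$. All other terms are nonnegative. With $r=1/10$, equations (10) and (12) give

$$E\ge\int_0^\infty\sqrt y\,u_y\,10^{1/3}\psi(10y)\,dy,\qquad \psi(t)=\begin{cases}\vartheta(t)+\frac{27}{14}t^{11/6},&t\le1,\\[2pt] \frac{27}{14}t^{-5/3},&t>1.\end{cases}\tag{13}$$

Appendix A proves that

$$10^{1/3}\psi(10y)>\Theta(y)\qquad\text{for }0<y<1.\tag{14}$$

Since $\psi>0$ and $u\geq0$, the bounds (11) and (13) are compatible only if $u=0$ almost everywhere. This proves (ii). ∎

## 5 The inverse cascade in the presence of a damped condensate

### 5.1 Existence of the steady state

We prove Theorem 1(a). Fix $\mu=Q/(2\pi\mathcal D_c)$ and put $\mathcal N[f]=(H+\mu Z_0)/\sqrt x$. Let $\mathcal C$ be the set of nonincreasing functions from $(0,L)$ to $[0,M]$, extended by zero. It is a compact convex subset of $L^1(0,L)$. The following lemma is proved in Appendix B.

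**Lemma 5.** *There is $\Lambda_0=\Lambda_0(L,M,\mu)>0$ such that $\mathcal N[f]+\Lambda_0f$ is nonnegative and nonincreasing on $(0,L)$ for every $f\in\mathcal C$.*

For $\ell>1$, take $M=\ell$, $L=\ell^2$ and

$$\Phi_\ell=\Big(\frac{F}{8\pi^3}+\frac32q_\infty\ell^{-3/2}\Big)\mathbf 1_{(0,\ell)},\qquad \sigma_\ell=\sqrt\omega\,\Phi_\ell\,d\omega.$$

The function $\Phi_\ell$ is nonincreasing, and $\sigma_\ell$ has mass at most $q$. Its flux function $\Pi_\ell$, defined as in (6), converges pointwise to $\Pi$.

By Lemma 5, the map

$$f\mapsto\min\big(M,\ f+\Lambda_0^{-1}(\mathcal N[f]+\Phi_\ell)\big)$$

sends $\mathcal C$ into itself. It is continuous by dominated convergence, so Schauder's theorem gives a fixed point $f$.

Let $(0,x_M)$ be the possibly empty interval on which $f=M$. Then $\mathcal N+\Phi_\ell$ is nonnegative on $(0,x_M)$ and vanishes on $(x_M,L)$. Beyond $L$ only gain terms remain, and they vanish beyond $2L$. Thus

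$$\mathcal K''=-\sigma_\ell+\rho_0+\rho_\infty,$$

where $\rho_0\ge0$ is supported in $[0,x_M]$ and $\rho_\infty\ge0$ is supported in $[L,2L]$.

Since $f$ is bounded with compact support, $\mathcal K(0)=\mathcal K'(0)=0$, and $\mathcal K=0$ beyond $2L$. It follows that

$$\mathcal K(R)=\Pi_\ell(R)-\int\min(\omega,R)\,(\rho_0+\rho_\infty)\,d\omega.$$

The condition $\mathcal K'(0)=0$ gives $\int\rho_0\le q$. The condition $\mathcal K(2L)=0$ gives $L\int\rho_\infty\le\int\omega\,d\sigma_\ell\le q\ell$. Therefore

$$0\le\Pi_\ell(R)-\mathcal K(R)\le qx_M+qR/\ell.$$

In particular $\mathcal K\le qR$. If $x_M>0$, Lemma 2 then yields $\ell\le Cq^{1/3}x_M^{-7/6}$. Hence $x_M\to0$ and $\mathcal K\to\Pi$ as $\ell\to\infty$. Lemma 3 provides a monotone solution of (6). ∎

### 5.2 Shape of the steady state

We prove Theorem 1(b) and (c). Given a monotone steady state and a wavenumber $k$, set $\tilde f(\omega)=f(k^2\omega)/\bar n_k$, so that $\tilde f(1)=n_k/\bar n_k$. By (6) and (8),

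$$\alpha\mathcal K_4[\tilde f]+\beta\mathcal K_3[\tilde f]=\frac{\Pi(k^2R)}{qk^2},\qquad \alpha=\frac1j\min\Big(1,\frac k{k_c}\Big),\qquad \beta=\frac{12}{\pi^2}\min\Big(1,\frac{k_c}k\Big)^{2/3}.$$

The right-hand side is at most $R$. If $k$ is $\delta$-inertial, it is also at least $(1-\delta)R$ for $R\le\delta^{-2}$. The upper bound in (b) is now Lemma 2.

Next take any sequence of monotone steady states, with arbitrary parameters and sources, and $\delta_i$-inertial wavenumbers with $\delta_i\to0$. By Lemma 3, a subsequence of the rescaled spectra converges pointwise to a positive nonincreasing solution of $\alpha\mathcal K_4+\beta\mathcal K_3=R$. So $n_k/\bar n_k$ cannot tend to zero along such a sequence. This proves the lower bound in (b).

If in addition $k/k_c\to0$, the limiting coefficients are $(0,12/\pi^2)$. If $k/k_c\to\infty$, they are $(1/j,0)$. By Proposition 4 the limit is $\omega^{-1}$ in the first case and $\omega^{-7/6}$ in the second. In both cases $n_k/\bar n_k\to1$. Since the sequence was arbitrary, (c) follows. ∎

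**Comparison with the fit (1).** Every steady state, monotone or not, satisfies $\mu\mathcal K_3\le qR$ and $\mathcal K_4\le qR$. The $k^{-7/3}$ term of (1) gives $\mathcal K_3\gtrsim R^{2/3}$, which violates the first bound as $R\to0$. The $k^{-2}$ term gives $\mathcal K_4\gtrsim R^{3/2}$, which violates the second as $R\to\infty$.

Thus (1) cannot describe an unbounded inertial range at either end. The simulations of [5] use a finite grid and damp the bulk at both ends of the spectrum, so our result does not contradict a fit over a finite range.

### 5.3 Instability below the crossover

We prove Theorem 2. Using (8) and a rescaling of time, we may assume that $k_1=1$, that the KZ spectrum is $e=\omega^{-7/6}$, and that (7) reads

$$\partial_tU=\mathcal K-\gamma\mu R.$$

The new unit of time is a constant multiple of $Q^{-2/3}k_1^{2/3}$, and $\gamma$ is a constant multiple of the original $(k_1/k_c)^{2/3}$. Let $N(t)=\mu+\int_0^1\sqrt\omega f\,d\omega$. By hypothesis $N(0)\le6$.

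**Exponential growth.** For $w\le2$ we have $K_w(4)\ge K_2(4)\ge c$. Hence $\mathcal K(4)\ge c(1+N)$. Also $\mu\le N$ and $U(4)\le4N+C$. If $\gamma$ is small enough, it follows that $\partial_tU(4)\ge c\,(1+U(4))$, and so

$$N(\tau)\ge\tfrac14\exp(c\tau)-C.\tag{15}$$

**Limited supply of particles.** Let $R\ge4$. We sort the terms of $\mathcal K(R)$ according to how many of their three populated frequencies lie in $[0,1]$. The largest one always exceeds $R/2$, so there are three cases.

- If none does, the contribution is at most $8jR$.
- If one does, the terms $K_w$ contribute at most $CNR^{2/3}$ by Lemma 1. In the terms $Y_w$, put $a=w+s\le1$. The kernel is at most $s$, we have $w+t>R-1$, and $\int_0^a\sqrt{a-s}\,s\,ds\le\sqrt a$. These terms contribute at most $CN$.
- If two do, the terms $Y_w$ vanish. In $K_w$ we have $|b-R|<1$, and the kernel has $b$-integral at most $a^2\le\sqrt a$. The contribution is at most $CN^2R^{-7/6}$.

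Therefore $\mathcal K(R)\le CR\,(1+NR^{-1/3})^2$. The quantity $V=R^{-4/3}U(R)$ satisfies

$$V\ge\tfrac34NR^{-1/3},\qquad V(0)\le C,\qquad \partial_tV\le CR^{-1/3}(1+V)^2.$$

Hence $V\le C$ as long as $t\le cR^{1/3}$. Choosing $R=\max\big(4,(\tau/c)^3\big)$ gives $N(\tau)\le C(1+\tau)$. Together with (15), this bounds $\tau$ by an absolute constant. ∎

For $\mathcal D_c=0$, Theorem 2 shows that the departure from the KZ spectrum reaches $k\gtrsim Qt^{3/2}$ by time $t$. This is the scale predicted by Spohn's formal self-similar analysis [10].

## 6 Conclusion

A damped condensate destroys the inverse cascade at low wavenumbers and leaves it intact at high ones. The boundary between the two ranges is $k_c\approx1.27\,Q\,\mathcal D_c^{-3/2}$. Below it, monotone steady states are thermal, with a temperature fixed by the damping alone. Above it, they follow the KZ law with the same constant as without a condensate. In an unbounded inertial range, no finite damping restores the whole cascade, and the KZ spectrum is recovered at fixed $k$ only in the limit $\mathcal D_c\to\infty$.

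All our results concern the isotropic kinetic model without bulk damping. Theorem 1 classifies monotone steady states only. We have not proved that the steady state is unique or that it attracts time-dependent solutions. Theorem 2 applies to any weak solution, but does not construct one.

## Appendix A: Proof of inequality (14)

Define

$$X_-=\int_0^1t^{-7/6}\big[1-(1-t)^{1/3}\big]\,dt,\qquad X_+=\int_0^1t^{-7/6}\big[(1+t)^{1/3}-1\big]\,dt.$$

Formula (9) gives $\vartheta_0=\frac92(X_--X_+)$. The same substitution gives

$$-\vartheta'(0^+)=\iint_{|b-1|<a<b}e_ae_b\,da\,db=3(X_-+X_+).$$

Integrating by parts,

$$X_-=\frac{2\,\Gamma(5/6)\,\Gamma(1/3)}{\Gamma(7/6)}-6=0.5191\ldots<0.5192.$$

The binomial series gives the alternating sum

$$X_+=\tfrac25-\tfrac2{33}+\tfrac{10}{459}-\tfrac{20}{1863}+\tfrac{44}{7047}-\tfrac{44}{10935}+\cdots,$$

whose terms decrease in size. Hence $0.3526<X_+<0.4$. It follows that $\vartheta_0<3/4$ and $-\vartheta'(0^+)<3$. By convexity, $\vartheta(y)\ge\vartheta_0-3y$.

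Applying (12) with $R=1$ and $w=t$ gives a second lower bound:

$$\vartheta(t)\ge\frac12\int_t^1(y-t)^2\,dy+\frac{(1-t)^2}2\int_1^\infty y^{-7/3}\,dy=\frac{(1-t)^3}6+\frac{3(1-t)^2}8.$$

**Case $y\le1/10$.** Put $t=10y$. Then $\Theta(y)<0.75+0.3\,t$. Using $t^{11/6}\ge t^2\ge t^3$, we also have

$$\psi(t)\ge0.5416-1.25\,t+2.636\,t^2>0.$$

Since $10^{1/3}>2.15$,

$$10^{1/3}\psi(t)-\Theta(y)>0.414-2.99\,t+5.66\,t^2.$$

This quadratic is positive, because $2.99^2<4\times0.414\times5.66$.

**Case $1/10<y<1$.** By the arithmetic-geometric mean inequality,

$$10^{1/3}\psi(10y)+\tfrac{153}{16}y^{11/6}\ge2\Big(\tfrac{27}{14}\cdot10^{-4/3}\cdot\tfrac{153}{16}\Big)^{1/2}y^{1/12}>1.85\times10^{-1/12}>1.5>2\vartheta_0.$$

Since $\vartheta\ge0$, this proves (14). ∎

## Appendix B: Preservation of monotonicity

We prove Lemma 5. By (3), $\sqrt x\,\mathcal N=\Gamma-f_x\Lambda$, where $\Gamma\ge0$ and

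$$\Lambda=\int_0^x\sqrt w\,(2f_wB_w-I_w+A_w)\,dw+2\mu B_0.$$

Choose $\Lambda_0$ such that $|\Lambda|\le\Lambda_0\sqrt x$ on $(0,L)$ for all $f\in\mathcal C$. Then $\mathcal N+\Lambda_0f\ge0$.

To prove monotonicity we may assume that $f$ is $C^1$, since the general case follows by mollification and dominated convergence. Primes denote $x$-derivatives. Put $\phi=f_x$, and let $P=1-2x\partial_x$ act with the explicit factors $\phi$ held fixed. Since $h_w=0$ at $w=x$,

$$\mathcal N'=J'-\frac{f'\Lambda}{\sqrt x}-\frac1{2x^{3/2}}\Big[\int_0^x\sqrt w\,Ph_w\,dw+\mu PZ_0\Big].\tag{16}$$

We have $J'\le0$, because $J=\iint_{0<s<t}f_{x+s}f_{x+t}f_{x+s+t}\,ds\,dt$. It remains to show that the bracket in (16) is nonnegative.

**The term $I_w$.** Let $v=f_{(x+w)/2}$. Then

$$I_w'=\tfrac12v^2+\int_0^{z/2}f_{w+t}f'_{x-t}\,dt\le\tfrac12v^2+v(\phi-v)\le\tfrac12\phi^2.$$

Integrating $(f_{w+t}-\phi)(f_{x-t}-\phi)\ge0$ over $(0,z)$ gives $I_w\ge\phi B_w-\frac12z\phi^2$. Hence

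$$PI_w\ge\phi B_w-\tfrac32x\phi^2.$$

**The term $A_w$.** We have

$$PA_w\ge\int_0^zf_{w+t}\,(f_{x+t}-2xf'_{x+t})\,dt.$$

For $0<\rho\le z$,

$$\int_0^\rho(f_{x+t}-2xf'_{x+t})\,dt\ge\rho f_{x+\rho}+2x(\phi-f_{x+\rho})\ge\rho\phi.$$

On $(0,z)$, the function $t\mapsto f_{w+t}$ is a positive superposition of indicators of such intervals $(0,\rho)$. Hence $PA_w\ge\phi B_w$.

**Combining the terms.** We have $PB_w=B_w-2x\phi$ and $f_w\ge\phi$. The terms in $\phi B_w$ cancel, leaving

$$Ph_w=(f_w+\phi)PI_w+(f_w-\phi)PA_w-2f_w\phi\,PB_w\ge x\phi^2\big[4f_w-\tfrac32(f_w+\phi)\big]\ge0,$$

$$PZ_0=PI_0+PA_0-2\phi\,PB_0\ge\tfrac52x\phi^2\ge0.$$

By (16), $\mathcal N'\le\Lambda_0|f'|=-\Lambda_0f'$. Thus $\mathcal N+\Lambda_0f$ is nonincreasing. ∎
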